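# Phonons without a Lattice: Debye's Law as a Rigorous Bound for Electrons and Nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debye's $T^3$ law is usually derived by assuming a crystal or a superfluid and treating its sound waves as independent oscillators. We obtain it as an inequality directly from the Schrödinger equation for point electrons and nuclei, in the thermodynamic limit, with no assumption of order and no small parameter except the temperature. We first show that, at every density, the heat capacity averaged over $[T/A,T]$ is at least a constant times $T^3$ at low temperature, for a fixed ratio $A$. We then recover Debye's constant. Outside zero-temperature phase coexistence, the free energy density lies below the ground state energy density $e$ by at least $(1-o(1))\pi^2T^4/(90c^3)$. The speed is explicit: $\rho_m c^2=(78P-22e)/15$, where $P$ is the ground state pressure and $\rho_m$ the mass density.

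## Introduction

The heat capacity of cold matter was one of the first tests of quantum theory. Einstein's model predicts that it vanishes exponentially [1]. Debye argued that long sound waves give the much larger value $T^3$ [2], and Landau applied the same reasoning to liquid helium [3]. A branch of sound waves with speed $c$ contributes

$$
T\int\frac{dk}{(2\pi)^3}\log\big(1-e^{-c|k|/T}\big)=-\frac{\pi^2T^4}{90\,c^3} \tag{1}
$$

to the free energy per unit volume.

Deriving such a term from the Coulomb Hamiltonian is another matter. The textbook route starts from a crystal, whose existence is itself a major open problem [4]. It then uses the Born–Oppenheimer and harmonic approximations, whose errors would have to be small compared with $T^4$.

Rigorous work on bulk Coulomb matter has established stability [5,6] and the thermodynamic limit [7,8]. Low temperatures have been analysed in a regime where the density vanishes along with $T$, so that matter is a nearly ideal gas [9–11]. At fixed density, we know of no earlier result that excludes Einstein's exponential behaviour.

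Sum rules and Goldstone theorems do produce excitations of low energy [12–14], and density and current fluctuations are known to form canonical pairs in solvable models [15]. A thermodynamic effect, however, needs exponentially many states in the volume. For the dilute Bose gas, the thermal contribution of Bogoliubov's excitations has been derived [16,17], but with errors that do not vanish as $T\to0$ at fixed density.

Here we prove that cold Coulomb matter always has at least a Debye contribution. We do not construct eigenstates. Instead we add random longitudinal waves to an equilibrium state about which almost nothing is known. Their energy is fixed by equilibrium averages and by the spectrum of charge fluctuations. Their entropy is bounded using quantum information theory. The results are one-sided, as one should expect, since metals have a heat capacity linear in $T$.

Section I sets up the model and Section II states the two theorems. The waves are introduced in Section III, and the theorems are proved in Sections IV and V. Section VI discusses their scope. The longer estimates are in the appendices.

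## I. Coulomb Matter

We set $\hbar=k_B=1$. The system contains electrons, which are fermions of charge $-1$, and finitely many species of nuclei. The nuclei have positive charges and either statistics. All masses are finite, and each species has finitely many spin states. Let $N=(N_s)$ be the vector of particle numbers, with $s=0$ for electrons and $|N|=\sum_sN_s$. The Hamiltonian is

$$
H=K+U,\qquad K=-\sum_i\frac{\Delta_i}{2m_i},\qquad U=\sum_{i<j}\frac{z_iz_j}{|x_i-x_j|},
$$

with Dirichlet conditions in $\Lambda=(0,L)^3$. We write $F_T,E_T,S_T$ for the free energy, energy and entropy of its Gibbs state, and $E(N,L)=F_0$ for the ground state energy.

Fix a neutral vector of densities $\rho$ with positive components, and put $\rho_m=\sum_sm_s\rho_s$. The limit $L\to\infty$ is always taken first, along neutral $N$ with $N/L^3\to\rho$. Constants $C$ never depend on $L$, or on the length $\ell$ used below.

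Lieb and Lebowitz [7] proved the following for $T>0$. The limit $f(\rho,T)=\lim F_T/L^3$ exists and is convex in $\rho$. The grand-canonical pressure, which includes non-neutral $N$, also has a finite limit for every vector $\mu$ of chemical potentials. The two limits are Legendre transforms of each other, with $f=+\infty$ off the cone of neutral densities. Letting $T\to0$ (Appendix A.3) gives

$$
\Pi(\mu):=\lim_{L\to\infty}\max_{N'}\frac{\mu\cdot N'-E(N',L)}{L^3}<\infty,\qquad
e(\rho):=\lim_{L\to\infty}\frac{E(N,L)}{L^3}=\sup_\mu\,[\mu\cdot\rho-\Pi(\mu)]. \tag{2}
$$

We call $\rho$ *pure* if $e$ is not affine on any nontrivial segment with midpoint $\rho$. With one nuclear species, this excludes only the interiors of the coexistence intervals.

The ground state pressure is $P=\frac{d}{dt}e(t\rho)|_{t=1}-e(\rho)$. Appendix A.3 shows that this derivative exists and that $P\ge0$. It also proves the virial identities: if $\langle H\rangle/L^3\to e(\rho)$, then

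$$
\langle K\rangle/L^3\to3P-e>0,\qquad \langle U\rangle/L^3\to2e-3P. \tag{3}
$$

We measure charge fluctuations at wavelengths beyond $\ell$ by

$$
D_\ell=\frac1{4\pi^2}\int\frac{|\hat z(k)|^2\,dk}{k^2(1+\ell^2k^2)},\qquad \hat z(k)=\sum_jz_je^{ik\cdot x_j}.
$$

Stability of matter holds in the form (Appendix A.2)

$$
H\ge\tfrac12K+D_1-C|N|. \tag{4}
$$

Thus $\langle H\rangle\le CL^3$ implies that $\langle K\rangle$, $|\langle U\rangle|$ and $\langle D_\ell\rangle$, for $\ell\ge1$, are all $O(L^3)$. We can then *compress* the state into $(1,L-1)^3$ by a dilation. This preserves its entropy and changes its energy by $O(L^2)$.

## II. Debye's Law as an Inequality

The first result holds at every density.

**Theorem 1.** *There are $A>1$ and $T_0>0$, depending on $\rho$ and on the species, such that for all $0<T\le T_0$,*

$$
\liminf_{L\to\infty}\frac{E_T-E_{T/A}}{L^3}\ge A^{-5}\,T^4 .
$$

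The numerator is the integral of the heat capacity over $[T/A,T]$. In particular, the thermal energy per unit volume is at least of order $T^4$.

The second result has exactly the constant of Eq. (1).

**Theorem 2.** *Let $\rho$ be pure, and define $c>0$ by*

$$
\rho_mc^2=\frac{78P-22\,e(\rho)}{15}. \tag{5}
$$

*Then*

$$
\liminf_{T\to0}\frac{e(\rho)-f(\rho,T)}{T^4}\ge\frac{\pi^2}{90\,c^3}.
$$

By (3), the right side of (5) is the limit of $\langle2K+\frac4{15}U\rangle/L^3$. It equals $[22(3P-e)+12P]/15$, so it is positive.

## III. Random Sound Waves

### A. Kicks and Deformations

For a function $g$ and a vector field $X$, define the mass and momentum operators

$$
M(g)=\sum_im_ig(x_i),\qquad J(X)=-i\sum_i\Big(X(x_i)\cdot\nabla_i+\tfrac12\operatorname{div}X(x_i)\Big).
$$

The *kick* $e^{iM(g)}$ adds the velocity field $\nabla g$:

$$
e^{-iM(g)}He^{iM(g)}=H+J(\nabla g)+\tfrac12M(|\nabla g|^2). \tag{6}
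$$

For a diffeomorphism $\Phi$ of $\mathbb R^3$, let $V_\Phi$ be the unitary that moves every particle by $\Phi$. Then $V_\Phi^*GV_\Phi=G\circ\Phi$ for any function $G$ of the positions. If $\Phi$ is the time-one flow of $X$, then $V_\Phi=e^{-iJ(X)}$. Both operations move electrons and nuclei together, which is why the plasma frequency will not appear.

Choose finitely many real $\gamma_a\in C_c^\infty((0,1)^3)$ with $\int\nabla\gamma_a\cdot\nabla\gamma_b=\delta_{ab}$. Put $\kappa_a=\|\Delta\gamma_a\|_2$, and choose weights $\lambda_a>0$. In the cell $(0,\ell)^3$, set

$$
g_a(x)=\frac1\ell\sqrt{\frac{\lambda_a}{\rho_m}}\;\gamma_a(x/\ell),\qquad X_a=\frac{\ell}{\lambda_a}\nabla g_a,\qquad G_a=M(g_a).
$$

The normalization gives

$$
\rho_m\int\nabla g_a\cdot X_b=\delta_{ab}. \tag{7}
$$

Derivatives of order $k$ of $g_a$ and $X_a$ are $O(\ell^{-1-k})$. For amplitudes $\zeta=(\xi,\alpha)$, let $\Phi_\xi$ be the time-one flow of $\sum_a\xi_aX_a$, and define

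$$
W(\zeta)=e^{-i\alpha\cdot\xi/2}\,e^{i\alpha\cdot G}\,V_{\Phi_\xi}.
$$

Tile space by copies of the cell, then rotate and translate the tiling uniformly at random. An index $j$ denotes the copy of an operator in cell $j$. Operators in different cells commute. The number of cells meeting $\Lambda$ is $\mathcal N=(1+o(1))L^3/\ell^3$.

The random wave is $W=\prod_jW_j(\zeta_j)$. All components of all $\zeta_j$ are independent, symmetric and bounded, with the same law in each cell. Displacements are $O(1/\ell)$, so for large $\ell$ a compressed state stays inside $\Lambda$.

### B. The Energy of a Wave

**Proposition 3.** *For a compressed state with $\langle H\rangle\le C_0L^3$, and for large $\ell$,*

$$
\begin{aligned}
\mathbb E\langle W^*HW\rangle-\langle H\rangle\le{}&\frac1{2\rho_m\ell^4}\sum_a\Big[\frac{\kappa_a^2}{\lambda_a}\,\mathbb E\xi_a^2\,\big\langle2K+\tfrac4{15}U\big\rangle+\lambda_a\,\mathbb E\alpha_a^2\,M(1)\Big]\\
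&+C\ell^{-4}\langle D_\ell\rangle+C\ell^{-6}L^3 .
\end{aligned}
$$

*The average is over tilings and amplitudes. The constants depend on the amplitudes only through an upper bound on their size.*

The proof is in Appendix B. The combination $2K+\frac4{15}U$ is familiar from third-moment sum rules [18,19]. The proposition extends it to an extensive number of waves of finite amplitude. By (4), the whole right side is at most $CL^3/\ell^4$, that is, $C/\ell$ per cell.

## IV. The Heat Capacity

We now prove Theorem 1. Use a single mode with $\lambda=1$, and write $J_j=J(X_j)$ and $B_j=\ell M(|\nabla g_j|^2)$. Let $\Gamma$ be the compressed Gibbs state at temperature $t=1/\ell$. Take $\ell$ large, and then $L\ge\ell^4$ large.

The energy of $\Gamma$ is at most $CL^3$ uniformly in $t\le1$, because $E_t\le E_1\le2F_1-F_2$. Also $\sum_jB_j\le C|N|/\ell^3\le CL^3/\ell^3$.

### A. Momentum Fluctuations

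If the $J_j$ fluctuated strongly, one could measure them and extract work. We turn this into a bound, using the logic of the second law with feedback [20].

Fix $0\le\varepsilon\le1$. In each cell, perform the measurement with outcomes $\pm1$ and Kraus operators $(\cos\varepsilon J_j\pm\sin\varepsilon J_j)/\sqrt2$. Then apply the kick $e^{\mp iG_j}$, and average over outcomes.

Without the kicks, this is the random deformation with $\xi_j=\pm\varepsilon$. The squares of the two Kraus operators differ by $\sin2\varepsilon J_j$. So Proposition 3 and Eq. (6) bound the final energy, averaged over tilings, by

$$
E_t+CL^3\ell^{-4}-\ell^{-1}\,\mathbb E\sum_j\langle J_j\sin2\varepsilon J_j\rangle .
$$

The final entropy is at least $S_t-\mathcal N\log2$. Indeed, by concavity it is at least the mean entropy of the states conditioned on the outcomes. This mean is within $\mathcal N\log2$ of the entropy of their mixture before the kicks. That mixture is an average of unitary images of $\Gamma$.

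The free energy at temperature $t$ cannot fall below $F_t$. Hence $\mathbb E\sum_j\langle J_j\sin2\varepsilon J_j\rangle\le CL^3/\ell^3$. Integrating in $\varepsilon$ gives

$$
\mathbb E\sum_j\langle\sin^2\varepsilon J_j\rangle\le C\varepsilon L^3/\ell^3. \tag{8}
$$

### B. Response to a Kick

We first show that a positive fraction of the cells contain enough mass to respond. Let $B_j^0\le B_j$ be the electronic part of $B_j$. Averaging over translations gives

$$
\mathbb E\sum_jB_j^0=\frac{m_0N_0}{\rho_m\ell^3}.
$$

By the Pauli principle, $n$ electrons in a Neumann cube of side $\ell$ have kinetic energy at least $\ell^{-2}(n^{5/3}/C-Cn)$. Therefore

$$
\sum_j\big\langle(B_j^0)^{5/3}\big\rangle\le C\ell^{-5}\big(\ell^2\langle K\rangle+N_0\big)\le CL^3/\ell^3 .
$$

By Hölder's inequality, the expected fraction of cells with $B_j^0$ above a small fixed threshold is bounded below. So for some $a_1>0$,

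$$
\mathbb E\sum_j\big\langle1-e^{-B_j^2}\big\rangle\ge a_1L^3/\ell^3. \tag{9}
$$

Now start again from $\Gamma$ and toss a fair coin in each cell. On heads, apply $e^{i\alpha_jG_j}$, with $\alpha_j$ a centred Gaussian of variance $\varepsilon^{-2}$. On tails, do nothing. Call the averaged state $\Gamma_1$. By (6), its energy is at most $E_t+C\varepsilon^{-2}L^3/\ell^4$ for every tiling.

To detect the coins, use the commuting two-outcome measurements $\{\sin^2\varepsilon J_j,\cos^2\varepsilon J_j\}$. Given tails in cell $j$, the first outcome has probability $p_j=\langle\sin^2\varepsilon J_j\rangle$. For heads, use

$$
e^{-i\alpha G_j}e^{2i\varepsilon J_j}e^{i\alpha G_j}=e^{i\alpha d_j}e^{2i\varepsilon J_j},\qquad d_j=G_j\circ\Phi_{2\varepsilon}-G_j=\int_0^{2\varepsilon}B_j\circ\Phi_s\,ds .
$$

Along the flow, $|X_j|$ changes by a factor $e^{O(\ell^{-2})}$, so $d_j\ge\varepsilon B_j$. Averaging over $\alpha$ and applying Cauchy–Schwarz, the probability of the first outcome becomes

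$$
p_j'\ge\tfrac12-\tfrac12\big\langle e^{-B_j^2}\big\rangle^{1/2}\ge\tfrac14\big\langle1-e^{-B_j^2}\big\rangle .
$$

Given the coins, the state has entropy at least $S_t$. By Holevo's bound, $S(\Gamma_1)-S_t$ is therefore at least the mutual information between coins and outcomes. Independence of the coins and Pinsker's inequality give

$$
S(\Gamma_1)-S_t\ge\tfrac12\sum_j(p_j'-p_j)^2 .
$$

Fix $\varepsilon$ so that $C\varepsilon\le a_1/8$ in (8). By (8), (9) and Cauchy–Schwarz, some tiling satisfies

$$
S(\Gamma_1)\ge S_t+a_2t^3L^3,\qquad \operatorname{tr}H\Gamma_1\le E_t+C_1t^4L^3,
$$

with $a_2>0$ and $C_1$ independent of $t$.

Choose $A>1$ with $Aa_2\ge C_1+1$, and use $\Gamma_1$ as a trial state at $T=At$. This gives $E_T-TS_T\le E_t-TS_t-t^4L^3$. Since $E_T\ge E_t$, we obtain $T(S_T-S_t)\ge t^4L^3$. Finally,

$$
E_T-E_t=\int_t^TT'\,dS_{T'}\ge t\,(S_T-S_t)\ge A^{-5}T^4L^3 .
$$

This proves Theorem 1. ∎

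## V. The Debye Constant

In this section $\rho$ is pure, and expectations refer to a compressed ground state $\Psi$.

### A. A Uniform Medium at Rest

For $x\in\Lambda$, let $\mathcal F_x$ be the set of real $C^1$ functions or vector fields supported in the ball $B(x,\ell)$, bounded by $\ell^{-3}$, with gradient bounded by $\ell^{-4}$. Put $\nu_x=1+\ell^{-3}\#\{i:|x_i-x|\le2\ell\}$ and

$$
Q_x=\sup_{\varphi\in\mathcal F_x}\Big\langle\Big|M(\varphi)-\rho_m\!\int\varphi\Big|\Big\rangle+\sup_{Y\in\mathcal F_x}\big\|\nu_x^{-1/2}J(Y)\Psi\big\|^2 .
$$

**Proposition 4.** *On large scales the ground state is screened, uniform and at rest:*

$$
\lim_{\ell\to\infty}\limsup_{L\to\infty}\frac1{L^3}\Big(\langle D_\ell\rangle+\int_\Lambda Q_x\,dx\Big)=0 .
$$

This is proved in Appendix C. No rate of convergence is needed.

### B. The Entropy of a Wave

Proposition 4 and Eq. (7) make the $W(\zeta)$ act on $\Psi$ almost like the displacement operators of harmonic oscillators. Let

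$$
h(n)=(n+1)\log(n+1)-n\log n
$$

be the entropy of a thermal oscillator with mean occupation $n$. For a given tiling, let $\Gamma_W$ be the average of $|W\Psi\rangle\langle W\Psi|$ over the amplitudes.

**Proposition 5.** *Fix the modes, the weights, numbers $n_a>0$, and $\varepsilon>0$. There is a finitely supported law for the amplitudes, independent of $\ell$, with $\mathbb E\xi_a^2\le n_a$ and $\mathbb E\alpha_a^2\le n_a$, such that*

$$
\liminf_{\ell\to\infty}\liminf_{L\to\infty}\frac{\ell^3}{L^3}\,\mathbb E\,S(\Gamma_W)\ge\sum_ah(n_a)-\varepsilon .
$$

The proof is in Appendix D. It rests on the minimum output entropy theorem of Giovannetti, Holevo and García-Patrón [21]. That theorem allows arbitrary entanglement between oscillators, so we need no decay of correlations in $\Psi$.

### C. Counting Modes

Fix $R>0$ and choose

$$
\ell=cR/T,\qquad\lambda_a=c\kappa_a,\qquad n_a=\big(e^{\kappa_a/R}-1\big)^{-1}.
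$$

By Propositions 3 and 4 and Eq. (3), the limiting mean energy density of $\Gamma_W$ is at most $e(\rho)+\ell^{-4}\sum_ac\kappa_an_a+o(\ell^{-4})$. We combine this with Proposition 5, the Gibbs variational principle, and the identity

$$
n_a\kappa_a/R-h(n_a)=\log\big(1-e^{-\kappa_a/R}\big).
$$

Letting $T\to0$ and then $\varepsilon\to0$ gives

$$
\limsup_{T\to0}\frac{f(\rho,T)-e(\rho)}{T^4}\le\frac1{c^3R^3}\sum_a\log\big(1-e^{-\kappa_a/R}\big). \tag{10}
$$

It remains to choose the modes. For $\eta>0$, take a real function

$$
\chi\in C_c^\infty\big((0,1+\eta)^3\big),\qquad\sum_{b\in\mathbb Z^3}\chi(x-b)^2=1. \tag{11}
$$

Consider $\gamma(x)=\chi((1+\eta)x)\,\phi(x)$, where $\phi$ is a real trigonometric polynomial with wave vectors $k\in2\pi(1+\eta)\mathbb Z^3$ and $0<|k|\le R^2$. With norms of $\phi$ taken over one period, (11) gives

$$
\|\nabla\gamma\|\ge\|\nabla\phi\|,\qquad\|\Delta\gamma\|\le\|\Delta\phi\|+C_\eta\|\nabla\phi\| .
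$$

Let the $\gamma_a$ diagonalize $\|\Delta\gamma\|^2$ relative to $\|\nabla\gamma\|^2$ on this space. The min–max principle gives $\kappa_a\le|k_a|+C_\eta$, with both lists in increasing order.

The right side of (10) is then bounded by a Riemann sum. By (1), its upper limit as $R\to\infty$ is at most $-(1+\eta)^{-3}\pi^2/(90c^3)$. Letting $\eta\to0$ proves Theorem 2. ∎

## VI. Discussion

Two points deserve comment.

### A. Instantaneous vs. Relaxed Sound Speed

The speed (5) describes a deformation in which nothing is allowed to relax, not even the size of the atoms. At zero pressure, $c^2$ is $22/15$ times the total binding energy per unit mass. For hydrogen, a binding energy of about $15.8$ eV per atom gives $c\approx47$ km/s, far above the measured speed.

Theorem 2 thus gives the full contribution of one branch at the instantaneous speed. It does not identify the true coefficient of $T^4$, which in a solid should involve relaxed elastic constants and transverse waves.

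### B. Residual Entropy

We have not assumed the third law. A nonzero entropy density at $T=0^+$ would make Theorem 2 hold for a trivial reason, without implying any heat capacity. This is why Theorem 1 needs a separate argument. It compares two positive temperatures, so residual entropy cannot account for it.

## VII. Conclusion

We have shown that the Coulomb Hamiltonian alone excludes an exponentially small heat capacity. At every density the thermal energy is at least of order $T^4$. At pure densities, the free energy falls at least as much as that of an ideal phonon gas, whose speed is determined by the ground state equation of state.

Three questions remain open here: a bound on the heat capacity at each temperature without averaging, the replacement of (5) by a relaxed speed, and a matching bound in the other direction for insulators.

## Appendix A: Electrostatics and Thermodynamics

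### 1. A Fourier Identity

Let $\psi\in C^3[0,\infty)$ satisfy $\psi(0)=0$, with $\psi',\psi'',\psi'''$ integrable. Put $\tilde\psi(s)=\int_0^\infty\psi'(t)\cos(st)\,dt$. Two integrations by parts give $|\tilde\psi(s)|\le C/(1+s^2)$, with $C$ controlled by the three $L^1$ norms.

Cosine inversion gives $\psi(t)=\frac2\pi\int_0^\infty\tilde\psi(s)\sin(st)\,ds/s$. Passing to polar coordinates, we find

$$
\sum_{i<j}z_iz_j\frac{\psi(|x_i-x_j|/\ell)}{|x_i-x_j|}+\frac{\psi'(0)}{2\ell}\sum_iz_i^2=\frac1{4\pi^2}\int\tilde\psi(\ell|k|)\,\frac{|\hat z(k)|^2}{k^2}\,dk. \tag{A1}
$$

Both sides are therefore bounded in absolute value by $CD_\ell$. For $\psi(t)=1-e^{-t}$, they equal $D_\ell$.

### 2. Stability

Let $z$ be the largest nuclear charge, and $d(x)$ the distance from $x$ to the nearest nucleus. Baxter's inequality [22] states that

$$
U\ge-(1+2z)\sum_{\text{electrons}}d(x_i)^{-1}. \tag{A2}
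$$

Unequal nuclear charges reduce to equal ones because $U$ is affine in each charge [23].

Let $U_Y$ be $U$ with $1/r$ replaced by $e^{-r}/r$. Cut space by an isotropic Poisson process of planes, normalized so that two points at distance $r$ are not separated with probability $e^{-r}$. Then $U_Y$ is the expected sum of the Coulomb energies of the pieces. Applying (A2) in each piece shows that $U_Y$ obeys (A2) too.

The Lieb–Thirring inequality [6] bounds the energy of free fermions in a potential $-v\le0$ below by $-C\int v^{5/2}$. Since $\int(d^{-1}-1)_+^{5/2}\le C|N|$, we get $\frac12K+U_Y\ge-C|N|$. By (A1), $U=U_Y+D_1-\frac12\sum_iz_i^2$, and (4) follows.

### 3. Zero Temperature

For $T\le1$,

$$
0\le F_0-F_T\le TS_T\le TS_1\le T(F_1-F_2)\le CTL^3 .
$$

The same bounds hold for the grand potential. So the limits $T\to0$ and $L\to\infty$ commute in both ensembles. As $T\downarrow0$, the pressure decreases to $\Pi$, and its Legendre transform increases to that of $\Pi$. This proves (2).

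Suppose $\langle H\rangle/L^3\to e(\rho)$, and let $(e_K,e_U)$ be a limit point of $(\langle K\rangle,\langle U\rangle)/L^3$. Dilating the state by $t^{-1/3}$ and using (2) gives

$$
e(t\rho)\le t^{5/3}e_K+t^{4/3}e_U,
$$

with equality at $t=1$. A convex function touched from above by a smooth one is differentiable at the contact point. Hence $3P=2e_K+e_U$. Together with $e=e_K+e_U$, this determines the limits in (3).

The Pauli principle gives $e_K>0$. Convexity and $e(0)\le0$ give $P\ge0$.

## Appendix B: Energy of the Waves

We prove Proposition 3. Let $\Phi$ be the deformation in all cells together, and write $\Phi(x)=x+u(x)$ with $u(x)=\ell^{-1}v(x/\ell)$. The random field $v$ is stationary and isotropic. It is bounded, as is each of its derivatives, uniformly in $\ell$.

Stationarity gives $\mathbb E\nabla u=0$. Moreover $\nabla u=\Sigma+O(\ell^{-4})$, where $\Sigma=\nabla(\xi\cdot X)=O(\ell^{-2})$ is a symmetric matrix. Integration by parts in each cell gives

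$$
\tau:=\mathbb E\operatorname{tr}\Sigma^2=\mathbb E(\operatorname{tr}\Sigma)^2=\frac1{\rho_m\ell^4}\sum_a\frac{\kappa_a^2}{\lambda_a}\,\mathbb E\xi_a^2 .
$$

### 1. Kicks

The linear term in (6) vanishes on averaging over $\alpha$. In the quadratic term, $|\nabla g_a|^2\circ\Phi=|\nabla g_a|^2+O(\ell^{-6})$. After averaging over translations, the kicks cost

$$
\frac{M(1)}{2\rho_m\ell^4}\sum_a\lambda_a\,\mathbb E\alpha_a^2+O(\ell^{-6}|N|).
$$

### 2. Kinetic Energy

By a change of variables, the kinetic energy of $V_\Phi\Psi$, for any wave function $\Psi$, is

$$
\sum_i\frac1{2m_i}\int\big|D\Phi(x_i)^{-\top}(\nabla_i+\beta(x_i))\Psi\big|^2,\qquad\beta=-\tfrac12\nabla\log\det D\Phi=O(\ell^{-3}).
$$

Put $\mathsf A=D\Phi^{-1}D\Phi^{-\top}=1-\nabla u-\nabla u^\top+3\Sigma^2+O(\ell^{-6})$. By isotropy, $\mathbb E\mathsf A$ is the scalar $1+\tau+O(\ell^{-6})$, and the vector $\mathbb E\mathsf A\beta$ vanishes. The mean kinetic energy therefore increases by $\tau\langle K\rangle+O(\ell^{-6}L^3)$.

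### 3. Coulomb Energy

Fix a unit vector $\omega$, and put $\delta(t)=(v(t\omega)-v(0))/t$. For $|x-x'|=r$,

$$
\mathbb E\frac1{|\Phi(x)-\Phi(x')|}=\frac{1+\ell^{-4}\psi(r/\ell)}r,\qquad
\psi(t)=\ell^4\,\mathbb E\Big[\frac1{|\omega+\ell^{-2}\delta(t)|}-1+\ell^{-2}\omega\cdot\delta(t)\Big].
$$

Here we used $\mathbb E\delta=0$. Stationarity also makes $\psi$ even.

The function $\delta$ and its first three derivatives are $O((1+|t|)^{-1})$, and the bracket vanishes to second order in $\ell^{-2}\delta$. So $\psi',\psi'',\psi'''$ are $O((1+|t|)^{-2})$, uniformly in $\ell$. Applying (A1) to $\psi-\psi(0)$ gives

$$
\big|\mathbb E\,U\circ\Phi-U-\ell^{-4}\psi(0)\,U\big|\le C\ell^{-4}D_\ell .
$$

Averaging over $\omega$ gives $\mathbb E(\omega\cdot\Sigma\omega)^2=\tau/5$ and $\mathbb E|\Sigma\omega|^2=\tau/3$. Hence

$$
\ell^{-4}\psi(0)=\tfrac12\,\mathbb E\big[3(\omega\cdot\Sigma\omega)^2-|\Sigma\omega|^2\big]+O(\ell^{-6})=\tfrac2{15}\tau+O(\ell^{-6}).
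$$

Adding the three contributions proves the proposition. ∎

## Appendix C: Homogeneity of the Ground State

We prove Proposition 4. Fix $\varepsilon>0$.

### 1. A Consequence of Purity

For a finite set $\mathcal M$ of chemical potentials, put $e_{\mathcal M}(y)=\max_{\mu\in\mathcal M}[\mu\cdot y-\Pi(\mu)]$. We claim that there are $\mathcal M$ and $0<\delta\le\varepsilon$ such that every nonnegative random vector $y$ satisfies

$$
|\mathbb Ey-\rho|\le\delta\ \text{ and }\ \mathbb Ee_{\mathcal M}(y)\le e(\rho)+\delta\quad\Longrightarrow\quad\mathbb E|y-\rho|\le\varepsilon. \tag{C1}
$$

Otherwise, take counterexamples $y_k$ with $\delta_k\to0$ and with $\mathcal M_k$ increasing to the set of rational vectors. The choices $\mu=0$ and $\mu=(t,\dots,t)$, with $t$ arbitrarily large, show that the $y_k$ are uniformly integrable.

A subsequential limit in law, $y$, then has mean $\rho$. Monotone convergence gives $\mathbb Ee(y)\le e(\rho)$. Purity says that $(\rho,e(\rho))$ is an extreme point of the epigraph of $e$, so $y=\rho$ almost surely. This contradicts $\mathbb E|y_k-\rho|>\varepsilon$.

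Enlarging $\mathcal M$ preserves (C1), so we may also assume $e_{\mathcal M}(\rho)>e(\rho)-\delta$.

### 2. Centre-of-Mass Motion

Let $\phi$ be a Dirichlet wave function of $N'\ne0$ particles in a cube of side $r'$. Let $M'$ be their total mass and $\mathcal P$ their total momentum. Then

$$
\langle\phi,H\phi\rangle\ge\frac{\|\mathcal P\phi\|^2}{2M'}+\big(E(N',r'+1)-C\big)\|\phi\|^2. \tag{C2}
$$

To see this, write $H=\mathcal P^2/2M'+H_{\rm int}$. For a fixed position of the centre of mass, regard $\phi$ as a translation-invariant function of all the coordinates. Multiply it by $\vartheta(x_{\min})$. Here $x_{\min}$ is the coordinatewise minimum of the positions, and $\vartheta\in C_c^\infty((0,1)^3)$ is real with $\int\vartheta^2=1$.

The product has the right permutation symmetry and is supported in a cube of side $r'+1$. Integrating over the centre of mass preserves the norm and the potential energy. The kinetic cross term vanishes, since $\int\vartheta\nabla\vartheta=0$. The extra kinetic energy is at most $\int|\nabla\vartheta|^2/(2\min_sm_s)$ times the squared norm, because each component of $x_{\min}$ depends locally on one particle. This bounds $H_{\rm int}$ below and proves (C2).

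### 3. Localization

We use an averaged localization of the kind developed in [9–11]. Take $\chi$ as in (11), with $\eta$ small. Dilate the partition of unity by $r$, then rotate and translate it at random. Call the resulting functions $\chi_b$. The scale $r$ is itself uniform among $r_j=2^jr_0$, $1\le j\le n$, where $r_0\ge1$.

For fixed $r$,

$$
\mathbb E\sum_b\chi_b(x)^2\chi_b(x')^2=w(|x-x'|/r).
$$

The function $w$ is smooth, even and compactly supported, with $w(0)=\int\chi^4\in[(1+\eta)^{-3},1]$. Let $\bar U$ be $U$ with each pair term multiplied by the average over $r$ of $w(|x_i-x_j|/r)$.

For $\psi=w(0)-w$ we have $\tilde\psi(s)=w(0)+O(s^2)$. Therefore

$$
\tilde\psi(s)\ge\frac1{2(1+s^2)}-C_\chi\min(s^2,s^{-2}).
$$

The sum of $\min(s^2,s^{-2})$ over $s=r_j|k|$ is at most $C/(1+k^2)$. So (A1) gives

$$
w(0)\,U\ge\bar U+\tfrac12D_{r_n}-\frac{C_\chi}nD_1. \tag{C3}
$$

For an assignment $\mathbf b=(b_i)$ of particles to boxes, put $\Theta_{\mathbf b}=\prod_i\chi_{b_i}(x_i)$, so that $\sum_{\mathbf b}\Theta_{\mathbf b}^2=1$. Let $H_b$ be the Hamiltonian of the particles assigned to box $b$. The IMS localization formula gives

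$$
\mathbb E\sum_{\mathbf b}\sum_b\langle\Theta_{\mathbf b}\Psi,H_b\Theta_{\mathbf b}\Psi\rangle\le\langle K+\bar U\rangle+C_\chi|N|/r_0^2. \tag{C4}
$$

Sums over $b$ run over boxes meeting $\Lambda$. The function $\Theta_{\mathbf b}\Psi$ has the right symmetry within each group, so (C2) applies with $r'=(1+\eta)r$. By (2), uniformly in $N'$, including $N'=0$,

$$
E(N',r'+1)-C\ge r^3\big[e_{\mathcal M}(N'/r^3)-C_{\mathcal M}\eta-o(1)\big]\qquad(r_0\to\infty).
$$

Let $y_b$ be the vector with components $r^{-3}\sum_{i\in\text{species }s}\chi_b(x_i)^2$. Put $M_b=M(\chi_b^2)$, and let $J_b$ be the vector operator $-i\sum_i\chi_b(x_i)\nabla_i\chi_b(x_i)$.

Under the probabilities $\Theta_{\mathbf b}^2$, the mean of $N'/r^3$ is $y_b$ and the mean of $M'$ is $M_b$. Also $J_b\Psi=\sum_{\mathbf b}\Theta_{\mathbf b}\mathcal P_b\Theta_{\mathbf b}\Psi$. Cauchy–Schwarz therefore gives, pointwise,

$$
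\frac{|J_b\Psi|^2}{M_b}\le\sum_{\mathbf b}\frac{|\mathcal P_b\Theta_{\mathbf b}\Psi|^2}{M'},
$$

where terms with zero mass are read as zero.

Choose $\eta$ small, then $n$ large, then $r_0$ large. Combining (C2)–(C4) with Jensen's inequality and (4), we find for large $L$ that

$$
\mathbb E\sum_b\Big[r^3\langle e_{\mathcal M}(y_b)\rangle+\tfrac12\|M_b^{-1/2}J_b\Psi\|^2\Big]+\tfrac12\langle D_{r_n}\rangle\le\big(e(\rho)+\tfrac\delta2\big)L^3 .
$$

Now sample the partition, the configuration, and a box with weight $r^3$. The total weight is $(1+o(1))L^3$, and after normalization the mean of $y_b$ tends to $\rho$. So (C1) applies. Jensen's inequality also bounds the $e_{\mathcal M}$ term below by $(e(\rho)-\delta)L^3$.

It follows that $\langle D_\ell\rangle\le3\varepsilon L^3$ for $\ell\ge r_n$. Moreover, some partition with $r\le r_n$ satisfies

$$
\sum_b\Big[\big\langle|M_b-\rho_mr^3|\big\rangle+\|M_b^{-1/2}J_b\Psi\|^2\Big]\le C\varepsilon L^3, \tag{C5}
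$$

where $C$ depends only on the masses.

### 4. Passing to Large Scales

Let $\ell\gg r_n$, and let $x_b$ be the centre of box $b$. For $\varphi\in\mathcal F_x$, put $\bar\varphi=\sum_b\varphi(x_b)\chi_b^2$, now summing over all boxes. Then $\varphi-\bar\varphi$ is supported in $B(x,2\ell)$. It is $O(\ell^{-4})$ together with its gradient, with a constant $C'$ that may depend on $\chi$ and $r_n$. Hence

$$
\Big|M(\varphi)-\rho_m\!\int\varphi\Big|\le\ell^{-3}\sum_{|x_b-x|\le\ell}|M_b-\rho_mr^3|+C'\nu_x/\ell .
$$

For a vector field $Y\in\mathcal F_x$, we have $J(\bar Y)=\sum_bY(x_b)\cdot J_b$. Cauchy–Schwarz gives, pointwise,

$$
\frac{|J(Y)\Psi|^2}{\nu_x}\le C\ell^{-3}\sum_{|x_b-x|\le\ell}\frac{|J_b\Psi|^2}{M_b}+C'\ell^{-5}\sum_{|x_i-x|\le2\ell}\big(|\nabla_i\Psi|^2+|\Psi|^2\big).
$$

Integrate over configurations and over $x\in\Lambda$. Boxes that miss $\Lambda$ contribute $O(\ell L^2)$. By (C5) and (4),

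$$
\limsup_{L\to\infty}L^{-3}\int_\Lambda Q_x\,dx\le C\varepsilon+C'/\ell .
$$

Letting $\ell\to\infty$ and then $\varepsilon\to0$ proves the proposition. ∎

## Appendix D: Entropy of the Waves

We prove Proposition 5. Put $\sigma(\zeta,\zeta')=\alpha\cdot\xi'-\alpha'\cdot\xi$. A *Weyl system* is a strongly continuous family of unitaries with

$$
\hat W(\zeta)\hat W(\zeta')=e^{i\sigma(\zeta,\zeta')/2}\,\hat W(\zeta+\zeta').
$$

By the Stone–von Neumann theorem, $\hat W(\zeta)=e^{i(\alpha\cdot q-\xi\cdot p)}$. It acts on a set of oscillators, tensored with a spectator system.

### 1. Exact Oscillators

For a unit vector $\phi$ and a random $\zeta$, let $S_\phi(\zeta)$ be the entropy of $\mathbb E|\hat W(\zeta)\phi\rangle\langle\hat W(\zeta)\phi|$. This is also the entropy of the Gram operator, which has kernel $\langle\hat W(\zeta)\phi,\hat W(\zeta')\phi\rangle$ on $L^2$ of the law of $\zeta$. We use two facts.

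**(a)** Suppose that both coordinates of oscillator $k$ receive independent centred Gaussian noise of variance $n_k$. If $\phi$ has finite second moments, then $S_\phi(\zeta)\ge\sum_kh(n_k)$.

Without a spectator, this is the theorem of [21] for the additive noise channel. The general case follows by concavity, since the Gram operator is linear in the reduced state of the oscillators.

**(b)** Let $Z$ be self-adjoint and $s$ a centred Gaussian of variance $\delta$. Averaging a state over conjugation by $e^{isZ}$ raises its entropy by at most $h(\delta\langle Z^2\rangle)$.

Indeed, this channel is implemented by the unitary $e^{i\sqrt{2\delta}\,q'Z}$, where $q'$ is the position of an extra oscillator in its vacuum. That oscillator ends with mean occupation $\delta\langle Z^2\rangle$. The Araki–Lieb inequality gives the claim.

**Lemma 6.** *Given $n_a>0$ and $\varepsilon>0$, there are independent, symmetric, finitely valued $\xi_a,\alpha_a$, with variances at most $n_a$, that have the following property. For any $\mathcal N$, any $\mathcal N$ commuting Weyl systems and any unit vector $\phi$, independent copies of this noise give*

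$$
S_\phi(\zeta)\ge\mathcal N\Big(\sum_ah(n_a)-\varepsilon\Big).
$$

*Proof.* Let $\zeta^0$ be Gaussian with variances $n_a$. Round each coordinate towards zero on a grid of mesh $d$ to get $\zeta^1$. Replace by zero the coordinates exceeding $A_0$ in absolute value to get $\zeta$. Let $\zeta^2$ be an independent centred Gaussian vector with variance $\delta\le1$ in each coordinate.

First we localize $\phi$ in phase space. Measure each $Z=q$, and then each $Z=p$, with Kraus operators proportional to $e^{-(Z-y_Z)^2/4R^2}$, where $R\ge1$. The conditional vectors $\phi_y$ satisfy $\mathbb E_y\langle(Z-y_Z)^2\rangle_{\phi_y}\le R^2+1$.

The mean Gram kernel of the $\phi_y$ is that of $\phi$ multiplied by $e^{-|\zeta-\zeta'|^2/8R^2}$. This is the operation in (b), applied on the Gram space once for each coordinate of $\zeta$. Concavity gives

$$
\mathbb E_yS_{\phi_y}(\zeta)\le S_\phi(\zeta)+2\mathcal N\sum_ah\big(n_a/4R^2\big). \tag{D1}
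$$

Next, given $\zeta^1-\zeta$, the outputs for $\zeta^1$ and for $\zeta$ are unitarily equivalent. With $\mathsf H$ denoting Shannon entropy, it follows that

$$
S_{\phi_y}(\zeta^1)\le S_{\phi_y}(\zeta)+\mathsf H(\zeta^1-\zeta). \tag{D2}
$$

Now add $\zeta^2$ one coordinate at a time, using (b) with the generators $Z-y_Z$. Concavity of $h$ gives

$$
\mathbb E_yS_{\phi_y}(\zeta^1+\zeta^2)\le\mathbb E_yS_{\phi_y}(\zeta^1)+2\mathcal N\sum_ah\big(\delta(R^2+2+n_a)\big). \tag{D3}
$$

Finally, fix $\eta\in(0,1)$. A Gaussian density of variance $\delta$ and mean in $[-d,d]$ is at least $\sqrt{1-\eta}\,e^{-d^2/(2\eta\delta)}$ times the centred Gaussian density of variance $(1-\eta)\delta$. For small $d$, the law of each coordinate of $\zeta^1+\zeta^2$ is therefore a mixture that gives weight $1-\eta$ to the centred Gaussian of variance $n_a+(1-\eta)\delta$.

Condition on the set of oscillators with both coordinates drawn from this Gaussian, and on the displacements of the others. Concavity and (a) give

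$$
S_{\phi_y}(\zeta^1+\zeta^2)\ge(1-\eta)^2\,\mathcal N\sum_ah(n_a). \tag{D4}
$$

Choose $R$ large, then $\eta$ and $\delta$ small, then $d$ small, then $A_0$ large. The last choice makes $\mathsf H(\zeta^1-\zeta)/\mathcal N$ as small as we wish. Equations (D1)–(D4) prove the lemma. ∎

From now on we use this law. Let $\mathcal Z$ be its finite support for one cell.

### 2. Approximate Weyl Relations

Consider a cell with centre $x\in\Lambda$, and let $\zeta,\zeta'$ range over a fixed bounded set. Direct multiplication gives

$$
\Omega(\zeta,\zeta'):=e^{i\sigma(\zeta,\zeta')/2}\,W(\zeta)^*W(\zeta+\zeta')W(\zeta')^*=e^{i\alpha'\cdot\mathcal R}\,V_\Xi,
$$

where

$$
\Xi=\Phi_\xi^{-1}\circ\Phi_{\xi+\xi'}\circ\Phi_{\xi'}^{-1},\qquad\mathcal R=G\circ\Phi_\xi-G\circ\Xi^{-1}-\xi .
$$

The first-order terms in $\Xi$ cancel. So $Y=\Xi-\mathrm{id}$ is supported in the cell, and its derivatives of order $k$ are $O(\ell^{-3-k})$. Taylor expansion gives

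$$
\mathcal R_a=\sum_b\xi_b\big[M(\nabla g_a\cdot X_b)-\delta_{ab}\big]+O(\ell^{-2}\nu_x).
$$

Since $\nabla g_a\cdot X_b\in C\mathcal F_x$, Eq. (7) yields

$$
\|(e^{i\alpha'\cdot\mathcal R}-1)\Psi\|^2\le2\langle|\alpha'\cdot\mathcal R|\rangle\le C\big(Q_x+\ell^{-2}\langle\nu_x\rangle\big).
$$

For the other factor, join the identity to $\Xi$ by $\Xi_t=\mathrm{id}+tY$. Then $\partial_tV_{\Xi_t}\Psi=-iV_{\Xi_t}J(Y_t)\Psi$, with $Y_t=(D\Xi_t)^{-1}Y\in C\mathcal F_x$. These unitaries commute with $\nu_x$, because they only move particles within the cell. Therefore

$$
\|(V_\Xi-1)\Psi\|^2\le\|\nu_x^{-1/2}(V_\Xi-1)\Psi\|\,\|\nu_x^{1/2}(V_\Xi-1)\Psi\|\le C\big(Q_x\langle\nu_x\rangle\big)^{1/2}.
$$

Under the random tiling, cell centres have uniform intensity $\ell^{-3}$. Also $\int_\Lambda\langle\nu_x\rangle\,dx\le CL^3$. Among the cells meeting $\Lambda$, only $o(\mathcal N)$ have their centre outside it. So Proposition 4 gives

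$$
\lim_{\ell\to\infty}\limsup_{L\to\infty}\frac{\ell^3}{L^3}\,\mathbb E\sum_j\sup_{\zeta,\zeta'}\|(\Omega_j(\zeta,\zeta')-1)\Psi\|=0. \tag{D5}
$$

### 3. Comparison of Entropies

We make the relations exact by enlarging the Hilbert space. The device is familiar from the theory of approximate representations [24].

Attach to each cell a copy of $L^2(d\zeta')$, and define

$$
(\hat W_j(\zeta)\phi)(\zeta'+\zeta)=e^{i\sigma(\zeta,\zeta')/2}\,W_j(\zeta'+\zeta)\,W_j(\zeta')^*\,\phi(\zeta').
$$

This is a twisted translation, conjugated by the unitary that multiplies by $W_j(\zeta')$. So the $\hat W_j$ are exact Weyl systems. They commute with each other, and with $W_k$ for $k\ne j$.

Fix $\eta>0$. Let $\varphi$ be the normalized indicator of a cube in $\zeta'$, so large that $\|\varphi(\cdot+\zeta)-\varphi\|\le\eta$ for all $\zeta\in\mathcal Z$. Put $\hat\Psi=\Psi\otimes\varphi^{\otimes\mathcal N}$. The definitions give

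$$
\delta_j:=\min\Big\{1,\max_{\zeta\in\mathcal Z}\|(\hat W_j(\zeta)-W_j(\zeta))\hat\Psi\|\Big\}
\le\eta+\sup_{\zeta\in\mathcal Z,\ \zeta'\in\operatorname{supp}\varphi}\|(\Omega_j(\zeta,\zeta')-1)\Psi\|. \tag{D6}
$$

Following the telescoping method of Leung and Smith [25], we replace $W_j$ by $\hat W_j$ one cell at a time. At each stage, purify the averaged state by recording the amplitudes in registers:

$$
\sum_{\zeta_1,\dots,\zeta_{\mathcal N}}\sqrt{\operatorname{Prob}(\zeta_1,\dots,\zeta_{\mathcal N})}\;|\zeta_1,\dots,\zeta_{\mathcal N}\rangle\otimes\prod_{k\le j}\hat W_k(\zeta_k)\prod_{k>j}W_k(\zeta_k)\,\hat\Psi .
$$

The averaged state has the same entropy as the registers. Since different cells commute, step $j$ changes the state of the registers by at most $\delta_j$ in trace distance. It leaves the joint state of all registers other than $j$ unchanged. The change in entropy is thus a change in the conditional entropy of register $j$.

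Winter's form of the Alicki–Fannes inequality [26, Lemma 2] states that, for two states at trace distance at most $\delta\le1$, the conditional entropies of a $d$-dimensional subsystem differ by at most $2\delta\log d+h(\delta)$. Summing over the steps and applying Lemma 6 at the last one gives

$$
S(\Gamma_W)\ge\mathcal N\Big(\sum_ah(n_a)-\varepsilon\Big)-\sum_j\big[2\delta_j\log|\mathcal Z|+h(\delta_j)\big].
$$

Average over tilings, and use (D5), (D6) and the concavity of $h$. As $L\to\infty$ and then $\ell\to\infty$, the last sum contributes at most $2\eta\log|\mathcal Z|+h(\eta)$ per cell. Since $\eta$ is arbitrary, Proposition 5 follows. ∎
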